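\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\var}{var}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title[Random matching of higher order]{Random matching of higher order and the exact frequency of zeros in random signed binary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dajani, Kalle and Maggioni showed that, under three extra assumptions, strong random matching forces all invariant densities of a piecewise affine random interval map that expands on average to be piecewise constant. We remove these assumptions and extend the theorem to non-linear maps: random matching of order $r$ gives piecewise $C^r$ densities, and this is sharp for every $r$. For random $\alpha$-continued fractions we prove that strong random matching gives a piecewise analytic density, while random matching alone allows a dense set of discontinuities. Finally, we replace their bound $\frac12$ for the frequency of the digit 0 in random signed binary expansions by an exact formula for all parameters, and we prove that a fair coin minimises this frequency.
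\end{abstract}
\maketitle

\section{Introduction}
When a power of a group element is computed by repeated squaring, each non-zero digit of the exponent costs an extra multiplication. The number of such digits can be lowered by admitting the digit $-1$ next to $0$ and $1$. These signed binary expansions are far from unique, so one wants to know how often a given algorithm writes a $0$. Dajani and Kalle \cite{DK} answered this for a family of deterministic maps of slope 2, where the largest frequency is $\frac23$. Dajani, Kalle and Maggioni \cite{DKM} then studied random systems, depending on $\alpha\in[1,2]$, in which a coin with bias $p$ decides between two admissible digits. They proved that the typical frequency $\pi_0(\alpha,p)$ of the digit 0 is at most $\frac12$. Their simulations suggested that it is smallest at $p=\frac12$, and they showed that this is a stationary point for almost all $\alpha$.

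\vskip .2cm
Their main tool is of independent interest. An interval map has \emph{strong matching} if the left and right orbits of each critical point merge with equal derivatives. Bruin, Carminati, Marmi and Profeti \cite{BCMP} proved that an eventually expanding piecewise affine map with this property has a piecewise constant invariant density. In \cite{DKM} the notion was carried over to random maps that expand on average. By \cite[Theorem 2.5]{DKM}, a piecewise affine system with \emph{strong random matching} has a piecewise constant invariant density, provided that two non-degeneracy conditions from \cite{KM} hold. If in addition every single map is expanding, then all invariant densities are piecewise constant. Three questions were left open there. Are the extra assumptions needed? Does strong random matching give piecewise smooth densities for piecewise smooth maps? And for random continued fractions, is it enough that the orbits merge, without any condition on derivatives?

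\vskip .2cm
In this article we answer these questions. We define \emph{random matching of order $r$}, where strong random matching corresponds to $r=0$. Theorem~\ref{t:main} states that it makes every invariant density $C^r$ away from the points visited before matching. Countably many branches are allowed, and expansion is only required on average and for some iterate. For affine maps the theorem removes all three extra assumptions. For non-linear maps the order cannot be lowered (Proposition~\ref{p:sharp}). In particular, there is a piecewise cubic expanding map with strong matching whose density is not $C^1$ on any interval, so the answer to the second question is negative in general.

For the random $\alpha$-continued fractions of \cite{DKM} it is positive. If $\alpha$ is neither rational nor quadratic, then strong random matching is even equivalent to piecewise analyticity of the density (Theorem~\ref{t:cf}). We determine when this happens for $\alpha>\frac12$ (Theorem~\ref{t:cf2}). For almost every $\alpha\in(\frac12,2-\sqrt2)$ the orbits merge and yet the discontinuities of the density are dense, which settles the third question.

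\vskip .2cm
For signed binary expansions we compute $\pi_0(\alpha,p)$ for all $\alpha$ and $p$ (Theorem~\ref{t:formula}). For $\alpha<\frac32$ we prove that it is strictly increasing in $\alpha$ and strictly convex in $p$, with its minimum at $p=\frac12$ (Theorem~\ref{t:shape}). Moreover, the bound $\frac12$ does not need a coin at all. For $\alpha\le\frac32$ and \emph{every} sequence of choices, the lower and upper frequencies of 0 for almost every point lie between $\frac76-\frac1\alpha$ and $\frac12$, and both bounds are attained (Theorem~\ref{t:every}).

\vskip .2cm
Instead of the explicit densities of \cite{KM} or the first return maps of \cite{BCMP}, we use the fact that jumps of a density travel along the critical orbits. This idea is well established, see \cite{Sz,Bal} and, for random perturbations, \cite{BV}. For piecewise expanding unimodal maps, successive derivatives of bounded variation as in Lemma~\ref{l:jets} were constructed in \cite{CD}. Our computations for continued fractions are a weighted version of those of Carminati, Langeveld and Steiner \cite{CLS} for the deterministic Tanaka--Ito maps.

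The second section contains the definition of matching of order $r$, the regularity theorem and the results on continued fractions. The third section, which can be read independently, treats signed binary expansions. We close with some remarks on what remains open. References to \cite{DKM} follow the numbering of the arXiv version.

\section{Random matching of higher order}

\subsection{The definition of random matching of order $r$}
Let $I$ be a compact interval, $\{T_j:I\to I\}_{j\in\Omega}$ a finite or countable family of maps and $(p_j)_{j\in\Omega}$ a positive probability vector. The random system $R$ applies $T_j$ with probability $p_j$, independently at each step. A probability density $f$ is \emph{invariant} if $\mu=f\,dx$ satisfies $\mu=\sum_jp_j\,\mu\circ T_j^{-1}$. For a word $\bu=u_1\cdots u_n$ we write $T_\bu=T_{u_n}\circ\cdots\circ T_{u_1}$ and $p_\bu=p_{u_1}\cdots p_{u_n}$.

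We assume that $I$ is covered, up to a countable set, by disjoint open intervals $I_i$ on each of which every $T_j$ is a $C^1$ diffeomorphism onto its image. The endpoints of the $I_i$ in the interior of $I$ form the set $C$ of \emph{critical points}, and we assume that each of them is an endpoint of two of the $I_i$. A \emph{branch} is a pair $b=(i,j)$. It has probability $p_b=p_j$, image $J_b=T_j(I_i)$, inverse $\psi_b:J_b\to I_i$ and orientation $\varsigma_b=\pm1$.

Let $\hat I$ be the set of \emph{one-sided points} $x^+$, $x\ne\max I$, and $x^-$, $x\neq\min I$. If a one-sided neighbourhood of $\hat x\in\hat I$ lies in some $I_i$, then $T_j\hat x\in\hat I$ is defined in the obvious way. Otherwise the orbit ends, and the corresponding terms are omitted from all sums below. We write $T_\bu(\hat x)$ for the point of $I$ underlying $T_\bu\hat x$, and $\psi_{\bu,\hat x}$ for the one-sided local inverse of $T_\bu$ at that point.

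\vskip .2cm
For an integer $r\ge0$, let $\cR_r$ be the class of systems with the following two properties.
\begin{itemize}
\item[(b1)] Each $\psi_b$ extends to a $C^{r+1}$ function on $\overline{J_b}$, and
\[\sum_bp_b\big(N_b+N_b^{r+1}\big)<\infty,\qquad\text{where } N_b=\sum_{k=1}^{r+1}\big(\sup|\psi_b^{(k)}|+\var\psi_b^{(k)}\big).\]
\item[(b2)] There is an $n\ge1$ with $\displaystyle\sup_{\hat x\in\hat I}\sum_{\bu\in\Omega^n}p_\bu|T_\bu'(\hat x)|^{-(r+1)}<1$.
\end{itemize}
For $r=0$ and $n=1$, (b2) is expansion on average. So $\cR_0$ contains every system that is affine on a finite partition and expands on average. A system with finitely many uniformly expanding branches, each $C^{r+2}$ up to the boundary, lies in $\cR_r$.

A \emph{stopping set} is a set $U$ of non-empty words of bounded length such that each $\omega\in\Omega^{\mathbb N}$ has exactly one prefix in $U$.

\begin{defn}\label{d:matching}
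A system $R\in\cR_r$ has \emph{random matching of order $r$} if for each $c\in C$ there are stopping sets $U_{c^-}$ and $U_{c^+}$ such that for all $y\in I$ and $1\le m\le r+1$,
\begin{equation}\label{q:matching}
\sum_{\substack{\bu\in U_{c^-}\\T_\bu(c^-)=y}}p_\bu\big(\psi_{\bu,c^-}(t)-c\big)^m\equiv\sum_{\substack{\bu\in U_{c^+}\\T_\bu(c^+)=y}}p_\bu\big(\psi_{\bu,c^+}(t)-c\big)^m\mod(t-y)^{r+2}.
\end{equation}
Here each $\psi_{\bu,c^\pm}$ stands for its Taylor polynomial of degree $r+1$ at $y$. The \emph{prematching set} $Z$ consists of the points $T_{\mathbf v}(c^\pm)$, where $c\in C$ and $\mathbf v$ is a non-empty proper prefix of a word in $U_{c^\pm}$.
\end{defn}

For $r=0$, condition \eqref{q:matching} says that the two sums of $p_\bu/T'_\bu(c^\pm)$ agree. This is the identity that defines \emph{strong random matching} in \cite[Definition 2.2]{DKM}, where it is also asked that each stopping point $y$ can be reached from both $c^-$ and $c^+$. As in the proof of \cite[Theorem 2.5]{DKM}, the matching times are understood to be stopping times. The weaker property of \emph{random matching} only asks that all orbits of $c^\pm$ arrive in bounded time at points that can be reached from both sides. For $r=1$, condition \eqref{q:matching} also balances the sums of $p_\bu\psi'(y)^2$ and of $p_\bu\psi''(y)$. Note that $Z$ is finite if $\Omega$ and $C$ are.

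\subsection{The jumps of an invariant density}
Fix $R\in\cR_r$. No matching is assumed in this subsection. For $0\le l\le k\le r$ define $a_{kl}=a_{kl}[\psi]$ by
\[\big((\varphi\circ\psi)\,\psi'\big)^{(k)}=\sum_{l=0}^ka_{kl}\cdot\varphi^{(l)}\circ\psi,\]
and put $a_{kl}=0$ for other $l$. Then $a_{kl}$ is a homogeneous polynomial of degree $l+1$ in $\psi',\dots,\psi^{(k-l+1)}$, and
\begin{equation}\label{q:akl}
a_{k+1,l}=a_{kl}'+\psi'a_{k,l-1},\qquad a_{kk}=(\psi')^{k+1},\qquad a_{k0}=\psi^{(k+1)}.
\end{equation}
The lower triangular matrix $A[\psi]=(a_{kl})$ acts on the space $V=\mathbb R^{r+1}$ of $r$-jets. Let $A_\bu(\hat x)$ be the value of $A[\psi_{\bu,\hat x}]$ at $T_\bu(\hat x)$, so that $A_{\bu\mathbf v}(\hat x)=A_{\mathbf v}(T_\bu\hat x)A_\bu(\hat x)$. Taking $\varphi(t)=m(t-c)^{m-1}$, we see that the conditions \eqref{q:matching} are equivalent to
\begin{equation}\label{q:matrix}
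\sum_{\bu\in U_{c^-},\,T_\bu(c^-)=y}p_\bu A_\bu(c^-)=\sum_{\bu\in U_{c^+},\,T_\bu(c^+)=y}p_\bu A_\bu(c^+).
\end{equation}

\begin{lem}\label{l:tau}
The numbers $\tau_n=\sup_{\hat x}\sum_{\bu\in\Omega^n}p_\bu\|A_\bu(\hat x)\|$ are finite and decay exponentially.
\end{lem}

\begin{proof}
By (b1), $\tau_1<\infty$. By (b2) and Jensen's inequality there are $K>0$ and $0<\rho<1$ with $\sum_{\bu\in\Omega^m}p_\bu|T'_\bu(\hat x)|^{-k}\le K\rho^m$ for all $m$, $\hat x$ and $1\le k\le r+1$. An entry of a product of $n$ lower triangular matrices is a sum of $O(n^r)$ products of entries, each with at most $r$ off-diagonal factors. Sum over the letters of $\bu$ from last to first. A run of $m$ diagonal factors contributes at most $K\rho^m$ and any other factor at most $\tau_1$. Hence $\tau_n=O(n^r\rho^n)$.
\end{proof}

Let $BV$ be the space of $h\in L^1(\mathbb R)$ that vanish outside $I$ and whose distributional derivative $Dh$ is a finite measure, with the total variation of $Dh$ as norm. We use right continuous versions.

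\begin{lem}\label{l:jets}
The system $R$ has an invariant density. For every invariant density $f$ there are $f_0=f,f_1,\dots,f_r\in BV$ such that the non-atomic part of $Df_k$ is $f_{k+1}\,dx$ for $k<r$, and such that $F=(f_0,\dots,f_r)^{\mathsf T}$ satisfies
\begin{equation}\label{q:jets}
F=\sum_bp_b\,\varsigma_b\,1_{J_b}\,A[\psi_b]\;F\circ\psi_b\qquad\text{a.e.}
\end{equation}
If all branches are affine, then $Df$ is purely atomic.
\end{lem}

\begin{proof}
Put $P_{kl}h=\sum_bp_b\varsigma_b1_{J_b}a_{kl}[\psi_b]\,h\circ\psi_b$. By (b1) this series converges in the operator norm of $BV$. The operator $P=P_{00}$ is the Perron--Frobenius operator of $R$. The product rule gives $DP_{kk}h=L_kDh+K_kh$, where
\[L_k\nu=\sum_{b=(i,j)}p_b\,(\psi_b')^{k+1}\,(T_j)_*(\nu|_{I_i}),\qquad K_kh=\sum_bp_b\varsigma_b\,(h\circ\psi_b)\,D\big(1_{J_b}(\psi_b')^{k+1}\big),\]
and at an endpoint of $J_b$ the value of $h\circ\psi_b$ is its limit from inside. By Helly's theorem and a diagonal argument, a bounded sequence in $BV$ has a subsequence that converges pointwise and whose one-sided limits at the endpoints of the $I_i$ converge. Dominated convergence then shows that $K_k$ is compact. The map $D$ has the bounded left inverse $(D^{-1}\nu)(x)=1_I(x)\,\nu((-\infty,x])$, so $P_{kk}^n-D^{-1}L_k^nD$ is compact. Since $\|L_k^n\|\le\tau_n$, the essential spectral radius of $P_{kk}$ on $BV$ is less than 1.

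As $P$ is a contraction of $L^1$, its spectrum on $BV$ outside the open unit disc consists of finitely many semisimple eigenvalues of modulus 1 and finite multiplicity. So $\frac1n\sum_{m<n}P^m$ converges on $BV$ to a finite rank projection $P_\infty$, and $P_\infty1_I/|I|$ is an invariant density. If $f$ is any invariant density, then $\|f-P_\infty h\|_1\le\|f-h\|_1$ for all $h\in BV$. Hence $f$ belongs to the finite-dimensional space $P_\infty BV\subset BV$.

For $1\le k\le r$ a change of variables gives $\|P_{kk}^nh\|_1\le\tau_n\|h\|_1$. So $1-P_{kk}$ is injective on $BV$, and invertible by the Fredholm alternative. Define recursively
\[f_k=(1-P_{kk})^{-1}\sum_{l<k}P_{kl}f_l.\]
This gives \eqref{q:jets}. For $k<r$ let $\nu_k$ be the non-atomic part of $Df_k-f_{k+1}\,dx$, and suppose that $\nu_l=0$ for $l<k$. Differentiate row $k$ of \eqref{q:jets}, take non-atomic parts and subtract row $k+1$. By \eqref{q:akl}, what remains is $\nu_k=L_k\nu_k$, so $\nu_k=0$. Finally, if the branches are affine, then $K_0f$ is purely atomic. The non-atomic part of $Df$ is then fixed by $L_0$ and vanishes.
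\end{proof}

The jumps $\Delta(x)=F(x^+)-F(x^-)$, with $F=0$ outside $I$, form an element of $\ell^1(I;V)$. Critical orbits may pass through other critical points, so we follow these jumps on $\hat I$. Define an operator on $\ell^1(\hat I;V)$ by
\[\cL(v\delta_{\hat x})=\sum_jp_j\,A_j(\hat x)v\;\delta_{T_j\hat x}.\]
Then $\|\cL^n\|\le\tau_n$. By (b1), $\cL$ also acts on bounded functions $\hat I\to V$. Let $\Pi:\ell^1(\hat I;V)\to\ell^1(I;V)$ add the values at the two sides of each point. Its kernel consists of the absolutely convergent sums of \emph{dipoles} $v(\delta_{x^+}-\delta_{x^-})$ at interior points $x$. Let $\iota$ be the right inverse of $\Pi$ that puts the value at $x$ on $x^+$, or on $x^-$ if $x=\max I$.

\begin{lem}\label{l:jumps}
Let $d_c=F(c^-)(\delta_{c^+}-\delta_{c^-})$ for $c\in C$. There is an $\eta\in\ker\Pi$ with
\begin{equation}\label{q:jumps}
(1-\cL)\iota\Delta=\eta+\sum_{c\in C}\cL d_c,
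\end{equation}
and the series converges absolutely. If moreover $\inf_{j,x}|T_j'(x)|>1$, then
\begin{equation}\label{q:series}
\Delta=\sum_{n\ge0}(\Pi\cL\iota)^n\sum_{c\in C}\Pi\cL d_c.
\end{equation}
\end{lem}

\begin{proof}
Put $\hat F(x^\pm)=\pm F(x^\pm)$. The series \eqref{q:jets} converges uniformly, and a branch exchanges sides exactly when $\varsigma_b=-1$. Taking one-sided limits therefore gives
\begin{equation}\label{q:fixed}
\hat F=\cL\hat F.
\end{equation}
The function $H=\hat F-\iota\Delta$ vanishes at the ends of $I$ and equals $\pm F(x^-)$ at all other $x^\pm$. By \eqref{q:fixed}, $(1-\cL)\iota\Delta=\cL H-H$. Write $H=H'+\sum_cd_c$ and $\eta=\cL H'-H$. This gives \eqref{q:jumps}. The series converges absolutely by (b1), so $\eta\in\ell^1(\hat I;V)$. At an interior point $x\notin C$, either both one-sided orbits end, or each $T_j$ sends $x^+$ and $x^-$ to the two sides of one point with the same matrix. Hence $\Pi\eta=0$.

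Applying $\Pi$ gives $(1-\Pi\cL\iota)\Delta=\sum_c\Pi\cL d_c$. In the uniformly expanding case, $\Pi\cL\iota$ is block triangular with diagonal blocks of norm less than 1, and \eqref{q:series} follows.
\end{proof}

\subsection{Random matching for piecewise smooth systems}

\begin{thm}\label{t:main}
Let $R\in\cR_r$ have random matching of order $r$, with prematching set $Z$. Then $R$ has an invariant density. Every invariant density $f$ is of bounded variation, has jumps only in $Z$, and is $C^r$ on each open interval in $I\setminus Z$, with derivatives that extend continuously to its closure.

If $R\in\cR_0$ has affine branches and strong random matching, then every invariant density is constant on each such interval.
\end{thm}

The last statement is \cite[Theorem 2.5]{DKM} without the conditions (c2) and (c3) of that paper, and without the assumption that the individual maps are expanding.

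\begin{proof}
Put $U_{\hat x}=\Omega$ if $\hat x$ does not lie over a critical point, and define
\[\cM(v\delta_{\hat x})=\sum_{\bu\in U_{\hat x}}p_\bu A_\bu(\hat x)v\;\delta_{T_\bu\hat x}.\]
Then $\cM^n(v\delta_{\hat x})$ is a sum of the same form over distinct words of length at least $n$. So $\|\cM^n\|\le\sum_{k\ge n}\tau_k\to0$. The operator $\cM$ sends every dipole into $\ker\Pi$. At critical points this is \eqref{q:matrix}, and at other points it was noted in the previous proof. Thus $\cM(\ker\Pi)\subseteq\ker\Pi$.

Let $\Gamma=\sum_{n\ge0}\cL^n$, and let $\Pi_Z$ be $\Pi$ followed by restriction to $I\setminus Z$. The vector $\Gamma(1-\cM)(v\delta_{\hat x})$ is the sum of $p_{\mathbf v}A_{\mathbf v}(\hat x)v\,\delta_{T_{\mathbf v}\hat x}$ over the proper prefixes $\mathbf v$ of words in $U_{\hat x}$. The non-empty prefixes lead to points of $Z$, so $\Pi_Z\Gamma(1-\cM)=\Pi_Z$. For $\zeta\in\ker\Pi$ we obtain
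\[\Pi_Z\Gamma\zeta=\Pi_Z\Gamma\cM\zeta=\dots=\Pi_Z\Gamma\cM^n\zeta\longrightarrow0.\]
In particular $\Pi_Z\Gamma\eta=0$ and $\Pi_Z\Gamma\cL d_c=\Pi_Z(\Gamma d_c-d_c)=0$. Applying $\Pi_Z\Gamma$ to \eqref{q:jumps} shows that $\Delta=0$ outside $Z$.

On an open interval in $I\setminus Z$ the functions $f_0,\dots,f_r\in BV$ are therefore continuous, and $f_k'=f_{k+1}$ for $k<r$ by Lemma~\ref{l:jets}. In the affine case $Df$ is purely atomic, so it vanishes on such an interval.
\end{proof}

For non-linear maps the conclusion cannot be improved, even if $\Omega$ has one element.

\begin{prop}\label{p:sharp}
For every $r\ge0$ there is an expanding map of $[0,1]$ with three polynomial branches that has strong matching and matching of order $r$, but has no invariant density that is $C^{r+1}$ on some interval.
\end{prop}

\begin{proof}
Let $B$ be the Bernoulli polynomial of degree $r+3$. Then $B^{(k)}(0)=B^{(k)}(1)$ for $k\le r+1$, but not for $k=r+2$. Fix $\varepsilon>0$ so small that
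\[T(x)=2x+\beta+\varepsilon B(x)\pmod1\]
has derivative at least $\frac32$. On the circle this is a $C^{r+1}$ map of degree 2. The derivative of $T^n(0)$ with respect to $\beta$ is at least $(\frac32)^{n-1}$. So the parameters for which the orbit of 0 meets a given open arc form an open dense set, and by Baire's theorem we can choose $\beta$ such that this orbit is dense. It then has no repetitions and avoids the set $C$ of the two preimages of 0.

For $c\in C$ we have $T(c^-)=1$, $T(c^+)=0$ and $T^2(c^\pm)=T(0)$, and the first $r+1$ derivatives of $T^2$ at $c^\pm$ agree. So $T$ has strong matching and matching of order $r$, with $Z=\{0,1\}$.

Let $f$ be an invariant density and apply Lemma~\ref{l:jumps} with $r+1$ in place of $r$. We have $\sum_c\Pi\cL d_c=\Phi(\delta_0-\delta_1)$ for some jet $\Phi$, and \eqref{q:series} gives $F(0^+)=\Phi=F(1^-)$. So $f$ is continuous on the circle. It is positive, since a zero would force zeros at all its iterated preimages, and these are dense. Next,
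\[\Delta(T(0))=\big(A_j(0^+)-A_j(1^-)\big)\Phi,\]
where $j$ is the only letter. These two matrices differ exactly in the entry $a_{r+1,0}=\psi^{(r+2)}$. As $f(0^+)>0$, the vector $\Delta(T(0))$ is a non-zero multiple of the last basis vector, and by \eqref{q:series} so is $\Delta(T^n(0))$ for all $n\ge1$. Thus $f_{r+1}$ has a dense set of jumps. If $f$ were $C^{r+1}$ on an interval, Lemma~\ref{l:jets} would give $f_{r+1}=f^{(r+1)}$ there, a contradiction.
\end{proof}

\subsection{Random continued fractions}
Let $\alpha\in(0,1)$ and $I=[\alpha-1,\alpha]$, and let $\langle t\rangle$ be the representative of $t$ modulo 1 in $[\alpha-1,\alpha)$. Following \cite[Example 2.3]{DKM}, consider the system $R$ that applies the maps of Nakada \cite{Nak} and of Tanaka and Ito \cite{TI},
\[T_0(x)=\langle1/|x|\rangle\qquad\text{and}\qquad T_1(x)=\langle1/x\rangle,\]
with probabilities $p\in(0,1)$ and $q=1-p$. Put $\kappa=\max\{\alpha,1-\alpha\}$, so that $|T_j'|\ge\kappa^{-2}>1$. The inverse branches have the form $\pm1/(t+n)$, each $n\in\mathbb Z$ occurs a bounded number of times, and $N_b=O((1+|n|)^{-2})$. So $R\in\cR_r$ for all $r$. We call $\alpha$ \emph{generic} if it is neither rational nor quadratic.

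\begin{thm}\label{t:cf}
The system $R$ has a unique invariant density $f$. If $\alpha$ is not generic, then $f$ is piecewise real analytic, with finitely many pieces. If $\alpha$ is generic, the following are equivalent:
\begin{itemize}
\item[(i)] $R$ has strong random matching;
\item[(ii)] $f$ has finitely many discontinuities;
\item[(iii)] $f$ is piecewise real analytic, with finitely many pieces.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Positivity and uniqueness.} An invariant density $f$ lies in $BV$, so $f(x^+)>0$ for some rational $x$. By \eqref{q:fixed}, $f(T_0\hat x)\ge p\,x^2f(\hat x)$. Denominators decrease along the orbit of $x^+$, so this orbit reaches 0, and $f(0^+)>0$ or $f(0^-)>0$. Each one-sided neighbourhood of 0 contains full branches of $T_0$, so $f$ is bounded away from 0. If $\tilde f\neq f$ were invariant too, then $(f-\tilde f)^+$ would be a non-zero fixed point of $P$ that vanishes on a set of positive measure. So $f$ is unique.

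\emph{Analyticity.} The functions $f_k$ from Lemma~\ref{l:jets} do not depend on $r$. An inverse branch of $T_j$ satisfies $|\psi''/\psi'|\le2$. By the chain rule, an inverse branch of $T_\bu$ satisfies $|\psi''/\psi'|\le2K$ with $K=1/(1-\kappa^2)$. As it is a M\"obius map, $|\psi^{(k+1)}|\le(k+1)!K^k|\psi'|$. For $\bu\in\Omega^n$ and $l\ge1$ it follows that $|a_{kl}|\le C_k\kappa^{2n}|\psi'|$ for some constant $C_k$. Row 0 of $\hat F=\cL^n\hat F$ reads $f(\hat y)=\sum p_\bu|\psi'(y)|f(\hat x)$, where the sum is over $\bu\in\Omega^n$ and $T_\bu\hat x=\hat y$. In particular $\sum p_\bu|\psi'(y)|$ is bounded uniformly in $n$. Letting $n\to\infty$ in row $k$ gives
\[|f_k(\hat y)|\le(k+1)!\,K^kf(\hat y).\]
So $f$ is real analytic on every open interval on which none of the $f_k$ jumps.

\emph{The jumps.} At $c\in C$ each $T_j$ is either analytic, or has two branches that differ by 1 and send $c$ to $\alpha$ and $\alpha-1$. So \eqref{q:series} becomes
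\begin{equation}\label{q:cfseries}
\Delta=\sum_{n\ge0}(\Pi\cL\iota)^n\,\Phi(\delta_{\alpha-1}-\delta_\alpha)
\end{equation}
for some $\Phi\in V$. If $\alpha$ is rational, the random orbits of $\alpha$ and $\alpha-1$ contain finitely many points. The same holds if $\alpha$ is quadratic. Indeed, if $x\in I$ is a root of an integer polynomial $n_2x^2+n_1x+n_0$ of discriminant $d$, then $T_jx$ is a root of one with the same discriminant and leading coefficient $n_0$, and $|n_0|\le\kappa^2|n_2|+\sqrt d$. So all coefficients remain bounded along the orbits. This settles the non-generic case.

Now let $\alpha$ be generic and let $O$ be the part of its $\mathrm{PGL}_2(\mathbb Z)$-orbit that lies in $I$. For $y\in O$ there is a unique $M_y\in\mathrm{PGL}_2(\mathbb Z)$ with $M_y(\alpha)=y$. We call $h(y)=|M_y'(\alpha)|$ the \emph{height} of $y$. It is unchanged by $y\mapsto\pm y+n$, and $h(T_jy)\ge\kappa^{-2}h(y)$. The endpoints of $I$ have height 1 and the critical points have smaller height, so the orbits of the endpoints avoid $C$. For finitely supported functions on $O$ put
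\[Q\delta_x=p\,\delta_{T_0x}+q\,\delta_{T_1x},\qquad W=\sum_{n\ge0}Q^n,\qquad w=W(\delta_{\alpha-1}-\delta_\alpha).\]
At each point only finitely many terms of the series are non-zero. All paths from an endpoint to $y$ carry the same matrix, so \eqref{q:cfseries} gives
\begin{equation}\label{q:w}
\Delta(y)=w(y)\,A[M_y^{-1}](y)\,\Phi.
\end{equation}
Taking $y=\alpha-1$ shows that the first coordinate of $\Phi$ is $f((\alpha-1)^+)>0$. Hence $f$ jumps at every point of the support of $w$, and no $f_k$ jumps anywhere else. So (ii) and (iii) both say that $w$ has finite support.

\emph{Matching.} For $c\in C$ the derivative $T_\bu'(c^\pm)$ depends only on $c$ and $y=T_\bu(c^\pm)$. So (i) says that the stopped orbits of $c^-$ and $c^+$ have the same distribution. Take a critical point $c>0$, for which both maps send $c^-$ to $\alpha-1$ and $c^+$ to $\alpha$. If (i) holds, all contributions to $w$ from the stopping times onwards cancel, and $w$ has finite support.

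Conversely, suppose that $w$ is supported on heights at most $h_*$. Stop the orbits of $\alpha-1$ and $\alpha$ when their height first exceeds $h_*$, which takes bounded time. The two probabilities of stopping at a point $y$ with $h(y)>h_*$ differ by $(Qw)(y)=w(y)=0$. For $c\in C$ and a first letter $j$, stop at once if $T_j$ is analytic at $c$, and continue by this rule otherwise. This gives (i).
\end{proof}

We now decide which generic $\alpha>\frac12$ satisfy these conditions. Let $g=\frac{\sqrt5-1}2$ and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. The interval $H_\alpha=\big(1-\alpha,\frac\alpha{1+\alpha}\big)$ is non-empty exactly when $\alpha>g$. For $x\in(0,\frac12)\setminus H_\alpha$ put
\[G(x)=\begin{cases}\|1/x\|,&\text{if }x<1-\alpha,\\ \|x/(1-2x)\|,&\text{otherwise.}\end{cases}\]
The numbers $2-\sqrt2$ and $g$ and the interval $H_\alpha$ also govern matching for the single map $T_1$, see \cite{TI} and \cite{CLS}.

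\begin{thm}\label{t:cf2}
Let $\alpha\in(\frac12,1)$ be generic and $0<p<1$.
\begin{itemize}
\item[(i)] If $\alpha<2-\sqrt2$, then $R$ has random matching, but $f$ has infinitely many discontinuities. For almost all such $\alpha$ they are dense in $I$.
\item[(ii)] If $2-\sqrt2<\alpha<g$, then $f$ is piecewise analytic.
\item[(iii)] If $\alpha>g$, then $f$ is piecewise analytic if and only if the $G$-orbit of $\|\frac1{1-\alpha}\|$ enters $H_\alpha$. This holds for almost all such $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\nu\sim\nu'$ if $W(\nu-\nu')$ has finite support, so that $\delta_x\sim Q\delta_x$. Put $[t]=\delta_{\langle t\rangle}$ and $S(t)=[t]-[-t]$. Then $S$ is odd and 1-periodic. We have $Q\delta_x=[1/x]$ for $0<x\le\alpha$ and $Q\delta_{-x}=[1/x]-qS(1/x)$ for $0<x\le1-\alpha$. Hence
\begin{equation}\label{q:rule1}
\delta_x-\delta_{-x}\sim qS(1/x)\qquad\text{for }0<x\le1-\alpha.
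\end{equation}
Next let $1-\alpha\le x<\frac12$, so that $Q\delta_{1-x}=[\frac x{1-x}]$. If $x<\frac\alpha{1+\alpha}$, then $\frac x{1-x}<\alpha$ and $Q^2\delta_{1-x}=Q\delta_x$. If $x>\frac\alpha{1+\alpha}$, then $\langle\frac x{1-x}\rangle=-\frac{1-2x}{1-x}$, so $Q^2\delta_{1-x}=[s]-qS(s)$ with $s=\frac x{1-2x}$. In this case $x\ge\max\{1-\alpha,\frac\alpha{1+\alpha}\}>\frac1{2+\alpha}$, so $\langle\frac1x\rangle=\frac{1-2x}x$ and $Q^2\delta_x=[s]$. Thus
\begin{equation}\label{q:rule2}
\delta_x-\delta_{1-x}\sim\begin{cases}0,&\text{if }x<\frac\alpha{1+\alpha},\\ qS\big(\frac x{1-2x}\big),&\text{if }x>\frac\alpha{1+\alpha},\end{cases}\qquad\text{for }1-\alpha\le x<\tfrac12.
\end{equation}

Let $x\in O\cap(0,\frac12)$ have height greater than 1, so that $x\ne1-\alpha,\frac\alpha{1+\alpha}$. We have shown that $S(x)\sim0$ if $x\in H_\alpha$, and that $S(x)\sim\pm qS(Gx)$ otherwise. In the second case we replaced $\delta_y$ by $Q\delta_y$ only at points with $h(y)<h(Gx)$. So $WS(x)=\pm qWS(Gx)$ at all points of height at least $h(Gx)$. Since $WS(x)$ equals 1 at $x$, it equals $\pm q^n$ at $G^nx$. We conclude that
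\begin{equation}\label{q:hole}
S(x)\sim0\iff\text{the $G$-orbit of $x$ enters $H_\alpha$.}
\end{equation}

Put $v=\frac1{1-\alpha}-2=\frac{2\alpha-1}{1-\alpha}$. Taking $x=1-\alpha$ in \eqref{q:rule1} and \eqref{q:rule2} gives
\[\delta_{\alpha-1}-\delta_\alpha\sim\begin{cases}-qS(v),&\text{if }\alpha>g,\\ q\big(S(1/v)-S(v)\big),&\text{if }\alpha<g.\end{cases}\]
With \eqref{q:hole} this proves the equivalence in (iii).

If $\alpha<2-\sqrt2$, then $v<1-\alpha$, and \eqref{q:rule1} yields $\delta_{\alpha-1}-\delta_\alpha\sim pq\,S(1/v)$. As $H_\alpha$ is empty, $w$ is non-zero at $G^n\|1/v\|$ for all large $n$, and by the same argument at $\langle-G^n\|1/v\|\rangle$. These points are discontinuities of $f$. On the other hand, after two steps the orbits of $\alpha$ and of $\alpha-1$ both fill the set $\{\langle1/v\rangle,\langle-1/v\rangle\}$, so $R$ has random matching.

If $2-\sqrt2<\alpha<g$, then $1-\alpha<\sqrt2-1<v<\alpha$. For $v<\frac12$ we have $0<\frac1v-2<\frac1{2+v}=1-\alpha$. By \eqref{q:rule1} and \eqref{q:rule2}, both $S(1/v)$ and $S(v)$ are then equivalent to $qS(\frac v{1-2v})$. For $v>\frac12$ we have $0<2-\frac1v<1-\alpha$, because $v<\alpha<\frac1{1+\alpha}$. Then
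\[S(1/v)\sim-qS\Big(\frac v{2v-1}\Big)=-qS\Big(\frac{1-v}{2v-1}\Big)\sim-S(1-v)=S(v).\]
This proves (ii).

For the statements about almost all $\alpha$, let $x_n$ be the orbit of $x_0=\alpha$ under the Gauss map. Then $\|v\|=\|x_2\|$, and $\|1/v\|=\|x_3\|$ if $\alpha<g$. If $n\ge2$ and $\|x_n\|\notin H_\alpha$, then
\[G\|x_n\|=\begin{cases}\|x_{n+1}\|,&\text{if }x_n<1-\alpha,\\ \|x_{n+2}\|,&\text{if }1-\alpha<x_n<\frac12\text{ or }x_n>\alpha,\\ \|x_{n+3}\|,&\text{if }\frac12<x_n<\alpha.\end{cases}\]
If here $1-\alpha<x_n<\alpha$, then $\|x_n\|>\frac\alpha{1+\alpha}>\frac13$. It follows that an index $m$ can be skipped only if $x_{m-1}>\frac13$. For almost every $\alpha$, every block of partial quotients occurs infinitely often, so the points $x_m$ with $x_{m-1}<\frac13$ are dense in $[0,1]$. The $G$-orbit then enters $H_\alpha$ if this interval is non-empty, and is dense in $[0,\frac12]$ otherwise.
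\end{proof}

\section{Random signed binary expansions}

\subsection{The random symmetric doubling maps}
Let $\alpha\in[1,2]$ and $a=1/\alpha$. In the coordinate $y=x/\alpha$, the two maps of \cite[Section 3.1]{DKM} act on $[-a,a]$ by
\[T_0(y)=\begin{cases}2y+1,&\text{if }y\le\frac{a-1}2,\\2y,&\text{if }\frac{a-1}2<y\le\frac a2,\\2y-1,&\text{if }y>\frac a2,\end{cases}\qquad\text{and}\qquad T_1(y)=-T_0(-y).\]
Given $\omega\in\{0,1\}^{\mathbb N}$ and $y_0=y$, put $y_n=T_{\omega_n}(y_{n-1})$ and $d_n=2y_{n-1}-y_n\in\{-1,0,1\}$. Then $y=\sum_nd_n2^{-n}$. Let $X_n=1_{\{d_n=0\}}$. We ignore the countably many $y$ for which some $2^ny$ is congruent to $0$ or $\pm a$ modulo 1.

Modulo 1 both maps are the doubling map, so only the sign of $y_n$ depends on $\omega$. Write $y_n=z_n-s_n$ with $z_n\in(0,1)$ and $s_n\in\{0,1\}$, and let $\varepsilon_n=2z_{n-1}-z_n$ be the ordinary binary digits of $z_0$. Put $h_0=a$ and $h_1=1-a$. Let $\theta_0=h_{s_0}$ and
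\begin{equation}\label{q:theta}
\theta_n=\begin{cases}h_{\omega_n},&\text{if }\varepsilon_n\ne\omega_n,\\ \min\{2\theta_{n-1},a\},&\text{if }\varepsilon_n=\omega_n=0,\\ \max\{2\theta_{n-1}-1,1-a\},&\text{if }\varepsilon_n=\omega_n=1.\end{cases}
\end{equation}
Then $1-a\le\theta_n\le a$. In the first case we speak of a \emph{reset}. Finally, put $e_n=|\theta_n-h_{\omega_n}|$.

\begin{lem}\label{l:theta}
For $n\ge1$ we have $s_n=1_{\{z_n>\theta_n\}}$, and $d_n=0$ if and only if $s_n=\varepsilon_n$.
\end{lem}

\begin{proof}
Since $d_n=\varepsilon_n+s_n-2s_{n-1}$ and $|d_n|\le1$, the second claim follows by parity. The first holds for $n=0$, and we use induction. Write $h=h_{\omega_n}$. If $s_{n-1}\neq\varepsilon_n$, then $|y_{n-1}|>\frac12$ and $s_n=s_{n-1}$. If $s_{n-1}=\varepsilon_n$, then $|y_{n-1}|<\frac12$, so $y_n\in[h-1,h]$ and $s_n=1_{\{z_n>h\}}$. Hence $s_n$ is the maximum of $s_{n-1}$ and $1_{\{z_n>h\}}$ if $\varepsilon_n=0$, and their minimum if $\varepsilon_n=1$. As $s_{n-1}=1$ exactly when $z_n>2\theta_{n-1}-\varepsilon_n$, the new threshold is $\min\{2\theta_{n-1},h\}$ or $\max\{2\theta_{n-1}-1,h\}$, respectively. This is \eqref{q:theta}.
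\end{proof}

Now fix $\theta_0\in\{a,1-a\}$, take $z_0$ uniform on $(0,1)$ and put $s_0=1_{\{z_0>\theta_0\}}$. The proof of Lemma~\ref{l:theta} applies unchanged, and the two choices of $\theta_0$ together cover Lebesgue almost all $y$.

\begin{lem}\label{l:lln}
Let $\omega$ be either fixed, or i.i.d.\ and independent of $z_0$. Then almost surely
\[\frac1N\sum_{n=1}^N\Big(X_n-\frac12+\E e_n\Big)\longrightarrow0.\]
\end{lem}

\begin{proof}
The point $z_n$ is uniform and independent of $(\varepsilon_k,\omega_k)_{k\le n}$. Given these variables, $d_n=0$ has probability $\theta_n$ if $\varepsilon_n=0$ and $1-\theta_n$ if $\varepsilon_n=1$. This equals $1-a$ at a reset, where $e_n=0$, and $a-e_n$ otherwise. So $\E X_n=\frac12-\E e_n$.

Outside an event of probability $2^{-k}$, the value of $\theta_n$ is determined by the last $k$ pairs $(\varepsilon_i,\omega_i)$, since it is enough that one of them is a reset. Outside another such event, the next $k$ digits decide whether $z_n>\theta_n$. So the covariance of $X_n$ and $X_{n'}$ is $O(2^{-|n-n'|/2})$, and $\sum_{n\le N}X_n$ has variance $O(N)$. Chebyshev's inequality and the Borel--Cantelli lemma give the claim along the squares, which suffices because the terms are bounded.
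\end{proof}

\subsection{The frequency of the digit 0 for arbitrary sequences}

\begin{thm}\label{t:every}
Let $\omega\in\{0,1\}^{\mathbb N}$ be arbitrary. If $\alpha\ge\frac32$, the digit 0 has frequency $\frac12$ for almost every $y$. If $\alpha<\frac32$, then for almost every $y$,
\[\frac76-\frac1\alpha\le\liminf_{N\to\infty}\frac1N\sum_{n=1}^NX_n\le\limsup_{N\to\infty}\frac1N\sum_{n=1}^NX_n\le\frac12.\]
Alternating sequences attain the lower bound and constant sequences the upper bound.
\end{thm}

\begin{proof}
The upper bound follows from Lemma~\ref{l:lln}, as $e_n\ge0$. If $a\le\frac23$, then \eqref{q:theta} gives $e_n=0$ for all $n\ge1$. Let $\gamma=3a-2>0$. Then $e_n\le\gamma\le a$ and, because of the resets, $\E e_n\le\gamma/2$. If $n\ge2$ is not a reset, then
\[e_n=\begin{cases}(2e_{n-1}-a)^+\le e_{n-1},&\text{if }\omega_n=\omega_{n-1},\\(\gamma-2e_{n-1})^+\le\gamma-e_{n-1},&\text{if }\omega_n\ne\omega_{n-1}.\end{cases}\]
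In both cases $2\E e_n\le\gamma-\E e_{n-1}$. So the averages of $\E e_n$ have upper limit at most $\gamma/3=a-\frac23$, which gives the lower bound. For alternating $\omega$ we have $e_n\in\{0,\gamma\}$, so equality holds and $\E e_n\to\gamma/3$. For constant $\omega$ we have $2\E e_n\le\E e_{n-1}$, so $\E e_n\to0$.
\end{proof}

\subsection{The frequency of the digit 0 for random sequences}
Let the $\omega_n$ be independent, equal to 0 with probability $p_0=p\in(0,1)$ and to 1 with probability $p_1=q=1-p$. Extend $(\varepsilon_n,\omega_n)$ to an i.i.d.\ sequence indexed by $\mathbb Z$. Running \eqref{q:theta} from the most recent reset defines a stationary process, which agrees with the original one from the first reset on. From now on $\theta_n$ and $e_n$ refer to this process. By Lemma~\ref{l:lln}, the frequency of 0 exists for almost every $(\omega,y)$ and equals
\begin{equation}\label{q:pi}
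\pi_0(\alpha,p)=\frac12-\E e_0=\frac12-p\,\E\Big(\frac a2-\theta_0\Big)^+-q\,\E\Big(\theta_0-1+\frac a2\Big)^+.
\end{equation}
It equals $\frac12$ for $\alpha\ge\frac32$, as was shown in \cite{DKM}.

Let $\alpha<\frac32$ and $\xi_0=a$. As long as $\xi_{k-1}\notin[\frac a2,1-\frac a2]$, put $b_k=1_{\{\xi_{k-1}>1/2\}}$ and $\xi_k=2\xi_{k-1}-b_k$. Let $m\in\{1,2,\dots,\infty\}$ be the number of steps taken. So $b_1=1,b_2,\dots$ are the first $m$ binary digits of $a$, and $m$ is finite for almost all $\alpha$. Set
\[w_k=\prod_{i=1}^k\frac{p_{b_i}}2,\qquad\bar w_k=\prod_{i=1}^k\frac{p_{1-b_i}}2,\qquad W_j=\sum_{\substack{1\le k\le m\\b_k=j}}w_k,\qquad\bar W_j=\sum_{\substack{1\le k\le m\\b_k=j}}\bar w_k.\]
Since $W_1\bar W_1<1$, there is a unique solution $(\lambda,\bar\lambda)$ of
\begin{equation}\label{q:system}
(1+W_0)\lambda+\bar W_1\bar\lambda=p,\qquad W_1\lambda+(1+\bar W_0)\bar\lambda=q.
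\end{equation}

\begin{thm}\label{t:formula}
For all $\alpha\in[1,\frac32)$ and $0<p<1$,
\[\pi_0(\alpha,p)=\frac12-\sum_{k=1}^m(\lambda w_k+\bar\lambda\bar w_k)\,|\xi_k-h_{b_k}|.\]
\end{thm}

\begin{proof}
Call $n$ a \emph{renewal} if $e_n=0$. Every reset is a renewal. Let $\lambda$ and $\bar\lambda$ be the probabilities that $n$ is a renewal with $\omega_n=0$ and with $\omega_n=1$, respectively. By \eqref{q:theta}, $n$ is not a renewal exactly when $\theta_{n-1}<\frac a2$ and $\varepsilon_n=\omega_n=0$, or $\theta_{n-1}>1-\frac a2$ and $\varepsilon_n=\omega_n=1$.

After a renewal with $\theta_n=a$, the next $k$ steps therefore contain no renewal if and only if $k\le m$ and both $\varepsilon$ and $\omega$ continue with $b_1\cdots b_k$. This has probability $w_k$ and leads to $\theta_{n+k}=\xi_k$. After a renewal with $\theta_n=1-a$ the complementary word is needed. It has probability $\bar w_k$ and leads to $\theta_{n+k}=1-\xi_k$. In both cases $e_{n+k}=|\xi_k-h_{b_k}|$. Splitting the events $\{\omega_0=0\}$ and $\{\omega_0=1\}$ according to the last renewal gives \eqref{q:system}, and splitting $\E e_0$ in the same way gives the formula.
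\end{proof}

For $\alpha=1$ all $b_k$ equal 1, and we recover the value $\pi_0(1,p)=\frac12-pq$ from \cite{DKM}. For $\frac54\le\alpha<\frac32$ we have $m=1$ and
\[\pi_0(\alpha,p)=\frac12-\frac{3-2\alpha}\alpha\cdot\frac{3pq}{4-pq}.\]
The next result confirms the minimum at $p=\frac12$ suggested in \cite[Section 4.1]{DKM}.

\begin{thm}\label{t:shape}
\begin{itemize}
\item[(i)] For each $p\in(0,1)$, the map $\alpha\mapsto\pi_0(\alpha,p)$ is Lipschitz and strictly increasing on $[1,\frac32]$.
\item[(ii)] For each $\alpha\in[1,\frac32)$, the map $p\mapsto\pi_0(\alpha,p)$ is strictly convex and has its unique minimum at $p=\frac12$.
\end{itemize}
In particular $\frac12-pq\le\pi_0(\alpha,p)\le\frac12$, with equality on the left only for $\alpha=1$ and on the right only for $\alpha\ge\frac32$.
\end{thm}

\begin{proof}
(i) For fixed $(\varepsilon,\omega)$, the variable $e_0$ is a continuous piecewise affine function of $a\in[\frac23,1]$ with finitely many pieces and rational break points. Let $a$ be irrational and $\sigma_k=2b_k-1$. Then $\partial_ae_0=0$ if 0 is a renewal, and $\partial_ae_0=1+\sigma_k2^k$ if the last renewal was $k\ge1$ steps ago. So $\E|\partial_ae_0|\le2\sum_k\max\{p,q\}^k$. By Fubini's theorem $\E e_0$ is Lipschitz in $a$, and almost everywhere
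\[\partial_a\E e_0=\sum_{k=1}^m(\lambda w_k+\bar\lambda\bar w_k)(1+\sigma_k2^k).\]
Since $\lambda,\bar\lambda>0$, it is enough to show that $\sum_{k=1}^m\sigma_kp_{b_1}\cdots p_{b_k}>0$. The same argument with $p$ and $q$ exchanged then handles $\bar w_k$.

For an arbitrary word $b$ such a sum is at least $-p/q$. This follows by induction on the length, since $p(-1-p/q)=-p/q$ and $q(1-p/q)\ge-p/q$, and it passes to infinite words. If $m=1$, our sum equals $q$. If $m\ge2$, then $b_2=1$ because $\xi_1=2a-1>\frac a2$, and the sum is at least $q+q^2-q^2\cdot p/q=2q^2$.

\vskip .2cm
(ii) The reflection $\theta\mapsto1-\theta$ gives $\pi_0(\alpha,p)=\pi_0(\alpha,q)$. So it suffices to show that $\partial_p^2\pi_0>0$ for $p\ge\frac12$. Let $\phi(z)$ be the probability that $\theta_0>z$. By \eqref{q:pi},
\begin{equation}\label{q:integral}
\pi_0(\alpha,p)=\frac12-\int_{1-a}^{a/2}\big(p(1-\phi(z))+q\,\phi(1-z)\big)\,dz.
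\end{equation}
Put $J=[1-a,a)$, $z'=\frac z2$ and $z''=\frac{z+1}2$. The function $\phi$ is non-increasing, and it equals 1 to the left of $J$ and 0 to the right. By \eqref{q:theta},
\[2\phi(z)=p+p\,\phi(z')+q\,\phi(z'')\qquad\text{for }z\in J.\]
Thus $\phi$ is the fixed point of an affine contraction in the supremum norm, and it depends analytically on $p$ in that norm. Its derivatives $\dot\phi$, $\ddot\phi$ with respect to $p$ vanish outside $J$, and on $J$
\begin{align}
2\dot\phi(z)&=1+\phi(z')-\phi(z'')+p\,\dot\phi(z')+q\,\dot\phi(z''),\label{q:d1}\\
2\ddot\phi(z)&=2\dot\phi(z')-2\dot\phi(z'')+p\,\ddot\phi(z')+q\,\ddot\phi(z'').\label{q:d2}
\end{align}
Since $a>\frac23$, for $z\in J$ we have
\begin{equation}\label{q:children}
z<\tfrac a2\ \Longrightarrow\ z''\in J\qquad\text{and}\qquad z>1-\tfrac a2\ \Longrightarrow\ z'\in J.
\end{equation}
From $2\phi(z)\ge p+p\,\phi(z)$ we get $1-\phi\le\frac{2q}{1+q}\le\frac23$ on $J$.

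\emph{Lower bounds for $\dot\phi$.} Iterating \eqref{q:d1} shows that $\dot\phi\ge0$, and hence $\dot\phi\ge\frac12$ on $J$. If $z,z'\in J$, then $\dot\phi(z)\ge\frac34$. Indeed, the right-hand side of \eqref{q:d1} is at least $1+\frac12$ if $z''\in J$, and at least $1+\frac13+\frac14$ otherwise.

\emph{An upper bound for $\dot\phi$.} Let $M=\max\{1,\sup\dot\phi\}$ and $z\in J$. If $z''\in J$, then
\[\dot\phi(z)\le\frac q{1+q}+\frac{1+M}2\le\frac56+\frac M2.\]
By \eqref{q:children}, the first of these bounds always holds with $z'$ in place of $z$. So $p\,\dot\phi(z')\le pq+p\frac{1+M}2\le\frac{1+M}2$. If $z''\notin J$, this gives $\dot\phi(z)\le1+\frac{1+M}4$. Together the two cases yield $M\le\frac53$.

\emph{Bounds for $\ddot\phi$.} Let $N_\pm=\sup(\pm\ddot\phi)\ge0$ and $z\in J$. By \eqref{q:d2}, $-\ddot\phi(z)$ is at most $\frac76+\frac12N_-$ if $z'\in J$, and at most $\frac53+\frac14N_-$ otherwise. So $N_-\le\frac73$. Similarly, $\ddot\phi(z)$ is at most $\frac76+\frac12N_+$ if $z''\in J$, and at most $\frac53+\frac p2N_+$ otherwise. So $N_+\le\max\{\frac73,\frac{10}{3(1+q)}\}$, and
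\[pN_-+qN_+\le\frac73+\frac{q(3-7q)^+}{3(1+q)}\le\frac73+\frac3{28}.\]

For $1-a<z<\frac a2$ we have $\dot\phi(z)\ge\frac12$, and $\dot\phi(1-z)\ge\frac34$ by \eqref{q:children}. The second derivative with respect to $p$ of the integrand in \eqref{q:integral} is therefore
\[-2\dot\phi(z)-2\dot\phi(1-z)-p\,\ddot\phi(z)+q\,\ddot\phi(1-z)\le-1-\frac32+\frac73+\frac3{28}=-\frac5{84}.\]
Hence $\partial_p^2\pi_0>0$.
\end{proof}

\section{Final remarks}

\subsection{Remarks on the hypotheses}
Some expansion is needed in Theorem~\ref{t:main}. Consider the map of $[1,6]$ given by $2x$ for $x<3$ and by $x/3$ for $x\ge3$, which is of the type studied in \cite{Bos}. Both $3^-$ and $3^+$ reach the point 2 in two steps with derivative $\frac23$, so the map has strong matching. But the logarithm conjugates it to an irrational rotation, and its only invariant density is $1/(x\log6)$. We do not know whether, in the affine case, (b2) can be replaced by positivity of the Lyapunov exponent.

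\subsection{Remarks on random continued fractions}
Theorem~\ref{t:cf} covers all $\alpha\in(0,1)$, but Theorem~\ref{t:cf2} makes its criterion explicit only for $\alpha>\frac12$, the range considered in \cite{DKM}. There the answer does not depend on $p$. For generic $\alpha<\frac12$ the discontinuities are still given by \eqref{q:w}, but we have not determined the pairs $(\alpha,p)$ for which there are finitely many.

\begin{thebibliography}{BCMP19}

\bibitem[Bal07]{Bal} V.~Baladi. On the susceptibility function of piecewise expanding interval maps. \emph{Comm. Math. Phys.} 275 (2007), 839--859.

\bibitem[BCMP19]{BCMP} H.~Bruin, C.~Carminati, S.~Marmi and A.~Profeti. Matching in a family of piecewise affine maps. \emph{Nonlinearity} 32 (2019). arXiv:1707.07488.

\bibitem[Bos93]{Bos} M.~Boshernitzan. Dense orbits of rationals. \emph{Proc. Amer. Math. Soc.} 117 (1993), 1201--1203.

\bibitem[BV13]{BV} W.~Bahsoun and S.~Vaienti. Escape rates formulae and metastability for randomly perturbed maps. \emph{Nonlinearity} 26 (2013). arXiv:1206.3654.

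\bibitem[CD16]{CD} F.~Contreras and D.~Dolgopyat. Regularity of absolutely continuous invariant measures for piecewise expanding unimodal maps. \emph{Nonlinearity} 29 (2016). arXiv:1504.04214.

\bibitem[CLS21]{CLS} C.~Carminati, N.~Langeveld and W.~Steiner. Tanaka--Ito $\alpha$-continued fractions and matching. \emph{Nonlinearity} 34 (2021). arXiv:2004.14926.

\bibitem[DK20]{DK} K.~Dajani and C.~Kalle. Invariant measures, matching and the frequency of 0 for signed binary expansions. \emph{Publ. Res. Inst. Math. Sci.} 56 (2020). arXiv:1703.06335.

\bibitem[DKM21]{DKM} K.~Dajani, C.~Kalle and M.~Maggioni. Matching for random systems with an application to minimal weight expansions. \emph{Nonlinearity} 34 (2021), 3676--3708. arXiv:2008.04398.

\bibitem[KM22]{KM} C.~Kalle and M.~Maggioni. Invariant densities for random systems of the interval. \emph{Ergodic Theory Dynam. Systems} 42 (2022). arXiv:1805.11430.

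\bibitem[Nak81]{Nak} H.~Nakada. Metrical theory for a class of continued fraction transformations and their natural extensions. \emph{Tokyo J. Math.} 4 (1981), 399--426.

\bibitem[Sze84]{Sz} B.~Szewc. The Perron--Frobenius operator in spaces of smooth functions on an interval. \emph{Ergodic Theory Dynam. Systems} 4 (1984), 613--643.

\bibitem[TI81]{TI} S.~Tanaka and S.~Ito. On a family of continued-fraction transformations and their ergodic properties. \emph{Tokyo J. Math.} 4 (1981), 153--175.

\end{thebibliography}
\end{document}
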